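# The edge-independent spanning tree conjecture holds fractionally, after thickening, and asymptotically in dense graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Itai and Rodeh conjectured that every $k$-edge-connected graph has $k$ edge-independent spanning trees at any root. This is known only for $k\le4$, and the general lower bound is $\lfloor k/2\rfloor$. For every $k$ we prove the fractional form of the conjecture, and we prove the conjecture exactly once every edge is replaced by a suitable number of parallel copies. We obtain $(1-o(1))k$ trees in every dense simple graph, and $(2/3-o(1))k$ trees in every $n$-vertex graph with $k\gg\log^3n$. We also prove that the vertex version of the conjecture implies the edge version.

## 1. Introduction

Graphs are finite and loopless, have $n\ge 2$ vertices, and may have parallel edges unless called simple. Logarithms are natural.

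Spanning trees of a graph $G$ are *edge-independent* at a root $r$ if, for every vertex $v$, their $v$–$r$ paths are pairwise edge-disjoint. Let $\tau(G,r)$ be the largest number of such trees. It is at most the edge-connectivity of $G$.

**Edge Conjecture** (Itai and Rodeh [10]). *If $G$ is $k$-edge-connected, then $\tau(G,r)\ge k$ for every $r$.*

The **Vertex Conjecture** [10, 16] is the same statement for $k$-connected graphs and internally vertex-disjoint paths.

### Previous results

The Edge Conjecture was proved for $k=2$ by Itai and Rodeh [10] and for $k=3$ by Gopalan and Ramasubramanian [7]. Schlipf and Schmidt [14] introduced edge-orders, which gave a new proof and a linear-time algorithm for $k=3$. Hoyer and Thomas [8] extended their method to $k=4$. All cases $k\ge5$ are open.

For general $k$, the theorem of Nash-Williams and Tutte [13] gives $\lfloor k/2\rfloor$ edge-disjoint spanning trees. I know of no earlier bound with a leading constant above $1/2$, even for dense simple graphs.

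The Vertex Conjecture is known for $k\le4$ (see [3]). It holds for random graphs, and asymptotically for pseudorandom graphs [4]. The best general bound is $\Omega(k/\log^2n)$ [2].

Khuller and Schieber [12] published a proof that the Vertex Conjecture implies the Edge Conjecture, but Gopalan and Ramasubramanian [7] showed that it is wrong. Schlipf and Schmidt [14, Section 6] note that no such reduction is known.

### New results

Write $MG$ for the graph obtained from $G$ by replacing each edge with $M$ parallel copies.

**Theorem 1.** *Let $G$ be a $k$-edge-connected graph on $n$ vertices, and let $r$ be any vertex.*

*(a) There is a random spanning tree such that, for every vertex $v$ and every edge $e$, its $v$–$r$ path contains $e$ with probability at most $1/k$.*

*(b) $\tau(MG,r)\ge Mk$, where $M$ is a positive integer depending only on $n$.*

*(c) $\tau(G,r)\ge k-n^22^n$.*

Part (a) is the fractional relaxation of the Edge Conjecture. The bound $1/k$ is optimal whenever $G$ has a cut of size $k$. Part (b) proves the conjecture exactly for every graph whose edge multiplicities are all divisible by $M(n)$. Part (c) proves it up to an additive error independent of $k$.

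Part (c) is useful only when there are many parallel edges. Applying it to a contraction gives an asymptotically optimal result for simple graphs, with no regularity or pseudorandomness assumption.

**Theorem 2.** *For every $\varepsilon>0$ and all sufficiently large $n$, every simple $k$-edge-connected graph on $n$ vertices with $k\ge n/(\log n)^{1/5}$ satisfies $\tau(G,r)\ge(1-\varepsilon)k$ for every $r$.*

A separate argument beats $k/2$ at much smaller connectivity.

**Theorem 3.** *For every $\varepsilon>0$ there is $C$ such that every $k$-edge-connected graph on $n$ vertices with $k\ge C\log^3n$ satisfies $\tau(G,r)\ge(2/3-\varepsilon)k$ for every $r$.*

**Theorem 4.** *If the Vertex Conjecture holds for all $k$, then so does the Edge Conjecture.*

These results do not settle the Edge Conjecture itself, which remains open for each fixed $k\ge5$.

### The main idea

Replace every edge by two opposite arcs. Edmonds' branching theorem gives $k$ arc-disjoint spanning trees directed towards $r$. The only obstacle is that two paths from the same vertex may traverse one edge in opposite directions.

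We replace Edmonds' trees by the maximum-entropy random tree with the same arc frequencies. For this distribution, the trees using $u\to w$ can be paired with the trees using $w\to u$ so that, within each pair, no vertex uses both arcs. The two trees of a pair can then share one copy of the edge.

## 2. Proof of Theorem 1

Let $V=V(G)$, and let $c(uw)\ge0$ be the number of edges between $u$ and $w$. An *arc* is any ordered pair $uw$ of distinct vertices with $u\ne r$, whether or not they are adjacent in $G$.

For $r\in R\subseteq V$, an *$R$-forest* consists of one arc leaving each vertex outside $R$, with no directed cycle. An *arborescence* is an $\{r\}$-forest. For an $R$-forest $F$, let $D_F(u)$ be the set of vertices whose directed path to $R$ contains $u$. In particular $u\in D_F(u)$.

### 2.1 A coupling

Give each arc a positive weight $p(uw)$. Let $\mu_R$ be the distribution on $R$-forests with
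$$\mu_R(F)\propto\prod_{a\in F}p(a),$$
and write $\mu=\mu_{\{r\}}$. Rescaling all weights leaving one vertex does not change these distributions. So we may assume that $p(u\,\cdot)$ is a probability distribution for each $u\neq r$.

We use Wilson's cycle-popping theorem [15], in the following form. (It is usually stated for one root, and the general case follows by identifying the vertices of $R$.)

> Give each vertex $u\ne r$ an infinite stack of arcs, all drawn independently, with law $p(u\,\cdot)$. While the top arcs at vertices outside $R$ contain a directed cycle, remove the arcs of one such cycle from their stacks. Almost surely this process stops. The resulting $R$-forest $F_R$ of top arcs does not depend on the order of the removals, and it has law $\mu_R$.

We use the same stacks for all $R$. The next observation is a finite, directed form of a stochastic domination property of uniform spanning forests; compare [9].

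**Lemma 5.** *If $r,u\in R\subseteq R'$, then $D_{F_{R'}}(u)\subseteq D_{F_R}(u)$.*

*Proof.* Every removal allowed for $R'$ is allowed for $R$. So we may first construct $F_{R'}$ and then continue until we reach $F_R$. At the intermediate moment, the top arcs lead from every vertex of $D_{F_{R'}}(u)$ to $u$ within that set. Since $u\in R$, none of these vertices lies on a removable cycle. Their top arcs therefore never change again. ∎

**Lemma 6.** *Let $u,w\ne r$ be distinct. There is a random triple $(T^+,T^-,A)$ such that $T^+$ has law $\mu(\,\cdot\mid uw\in T)$, $T^-$ has law $\mu(\,\cdot\mid wu\in T)$, and*
$$D_{T^+}(u)\subseteq A,\qquad D_{T^-}(w)\subseteq V\setminus A.$$

*Proof.* Put $R=\{r,u,w\}$ and $A=D_{F_R}(u)$.

Independently of the stacks, sample a path $Q$ with the law of the $w$–$r$ path under $\mu(\,\cdot\mid uw\in T)$. This path avoids $u$. Put $R'=V(Q)\cup\{u\}$, so that $R\subseteq R'$.

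The arborescences containing $uw$ and $Q$ are exactly the sets $\{uw\}\cup Q\cup F$, where $F$ is an $R'$-forest. Their weights are proportional to the weights of the forests $F$. Hence
$$T^+=\{uw\}\cup Q\cup F_{R'}$$
has the required law. No arc of $\{uw\}\cup Q$ enters $u$, so Lemma 5 gives
$$D_{T^+}(u)=D_{F_{R'}}(u)\subseteq A.$$

Construct $T^-$ symmetrically from the same stacks. Then $D_{T^-}(w)\subseteq D_{F_R}(w)$. This set is disjoint from $A$, because $u$ and $w$ are distinct roots of $F_R$. ∎

### 2.2 A linear system for edge-independence

A *labelled arborescence* is an arborescence $T$ in which each arc $uw$ carries a set $A$ with
$$D_T(u)\subseteq A\subseteq V\setminus\{w\}.$$

Let $z$ assign nonnegative weights to the labelled arborescences, and let $|z|$ be the total weight. Write $z(uw,A)$ for the weight of those that contain $uw$ with label $A$. This is zero if $u=r$. Define
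$$\operatorname{load}_z(uw)=\sum_{A:\;u\in A,\ w\notin A}\max\{z(uw,A),\ z(wu,V\setminus A)\}.$$
This expression is symmetric in $u$ and $w$. Call $z$ *feasible for $G$* if $\operatorname{load}_z(uw)\le c(uw)$ for all distinct $u,w$.

**Lemma 7.** *If $z$ is integral and feasible for $G$, then $\tau(G,r)\ge|z|$.*

*Proof.* Take each labelled arborescence as many times as its weight. For each pair $\{u,w\}$ and each term of $\operatorname{load}_z(uw)$, reserve as many parallel $uw$-edges as the value of that term. Feasibility lets us make these reservations disjoint.

Consider the edges reserved for the term $A$. Assign distinct ones to the arborescences containing $uw$ with label $A$. Separately, assign distinct ones to those containing $wu$ with label $V\setminus A$. Each arborescence now becomes a spanning tree of $G$.

Each edge is assigned at most once in each direction. If a path from $v$ uses it from $u$ to $w$, then $v\in A$. If a path from $v$ uses it from $w$ to $u$, then $v\notin A$. So at most one path from $v$ uses it. ∎

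**Lemma 8.** *If $G$ is $k$-edge-connected, there is a real feasible $z$ with $|z|=k$.*

*Proof.* Let $P$ be the convex hull of the incidence vectors $\mathbf 1_T$ of all arborescences. We claim that for every $x\in P$ there is $z$ with
$$|z|=1,\qquad \operatorname{load}_z(uw)\le\max\{x_{uw},x_{wu}\}\quad\text{for all distinct }u,w,\tag{1}$$
where $x_{rw}=0$.

The weightings with $|z|=1$ form a compact set, and both sides of the inequality are continuous. So it suffices to treat $x$ in the relative interior of $P$.

Such an $x$ is the vector of arc probabilities of some $\mu$, by the standard maximum-entropy argument (compare [1]). Indeed, let $L$ be the linear span of the vectors $\mathbf 1_T-x$, and consider
$$f(y)=\log\sum_T\exp\langle y,\mathbf 1_T-x\rangle,\qquad y\in L.$$
Since $x$ is in the relative interior, $f(y)\ge\eta\|y\|$ for some $\eta>0$. Thus $f$ attains its minimum on $L$ at some $y$. With weights $p(a)=e^{y_a}$, the gradient there is $\mathbb E_\mu\mathbf 1_T-x$. It lies in $L$ and is orthogonal to $L$, so it is zero.

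For each unordered pair $\{u,w\}$ not containing $r$, fix a coupling from Lemma 6. Sample $T$ from $\mu$ and label its arcs as follows, independently given $T$.

- An arc $ur$ receives $V\setminus\{r\}$.
- An arc $uw$ receives a set $A$ drawn from its conditional law given $T^+=T$.
- The reverse arc $wu$ receives $V\setminus A$, where $A$ is drawn from its conditional law given $T^-=T$.

Lemma 6 shows that these labels are valid. Let $z$ be the law of the labelled arborescence. If $\pi$ is the law of $A$ in the coupling for $\{u,w\}$, then
$$z(uw,A)=x_{uw}\,\pi(A),\qquad z(wu,V\setminus A)=x_{wu}\,\pi(A).$$
Summing the maxima over $A$ gives $\operatorname{load}_z(uw)=\max\{x_{uw},x_{wu}\}$. Also $\operatorname{load}_z(ur)=x_{ur}$. This proves (1).

Edmonds' theorem [5] says that a digraph has $k$ arc-disjoint arborescences towards $r$ if at least $k$ arcs leave every nonempty vertex set not containing $r$. Apply it to $G$ with each edge replaced by two opposite arcs. The average of the $k$ arborescences is a point $x\in P$ with $kx_{uw}\le c(uw)$ for every arc. Multiply the weighting in (1) by $k$. ∎

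### 2.3 Rounding

*Proof of Theorem 1(b).* Introduce one variable for each maximum in the definition of the loads, constrained to be at least both of its arguments. The conditions that $z$ is nonnegative and feasible with $|z|=k$ then define a polytope. Its constraint matrix is integral and depends only on $n$, and its right-hand side is integral.

By Lemma 8 the polytope is nonempty, so it has a vertex. Let $M$ be the least common multiple of the absolute values of the nonzero subdeterminants of the matrix. By Cramer's rule, $Mz$ is integral at this vertex. It is feasible for $MG$ and has total weight $Mk$. Apply Lemma 7. ∎

*Proof of Theorem 1(a).* Choose one of the $Mk$ trees from (b) uniformly, and replace each of its edges by the edge of $G$ that it copies. For a fixed vertex $v$, each of the $M$ copies of $e$ lies on at most one of the $Mk$ paths from $v$. The required probability is therefore at most $1/k$. ∎

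*Proof of Theorem 1(c).* Take $z^*$ from Lemma 8 and consider the nonempty polytope
$$\{z\ge0:\ |z|=k,\ \ z(uw,A)\le z^*(uw,A)\text{ for all arcs }uw\text{ and labels }A\}.$$
Apart from nonnegativity, it has at most $1+(n-1)^22^{n-2}\le n^22^n$ constraints. So it has a vertex with at most $n^22^n$ nonzero coordinates. Round these coordinates down. The result is integral and feasible, and has total weight at least $k-n^22^n$. Apply Lemma 7. ∎

## 3. Dense simple graphs: proof of Theorem 2

We contract $G$ to a graph with $o(\log n)$ vertices and apply Theorem 1(c). Inside each contracted set, every tree then gets a small subtree on edges of its own, to which the remaining vertices are attached as leaves. Attaching leaves to small dominating subtrees is a device also used in [2, 4].

Fix $0<\varepsilon<1/10$. Implicit constants may depend on $\varepsilon$, and $n$ is large. Since $G$ is simple, $k<n$. It suffices to construct $t=\lceil(1-4\varepsilon)k\rceil$ trees.

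### Step 1. Well-connected parts

Put each edge into a set $R$ independently with probability $\varepsilon$. By Chernoff's bound, we can fix $R$ so that every vertex has at least $d=\varepsilon k/2$ edges in $R$ and at least $(1-2\varepsilon)k$ edges outside $R$.

Among partitions of $V$ into parts of size at least $n^{0.98}$, choose one minimising
$$(\text{number of $R$-edges between parts})-n^{1.9}\cdot(\text{number of parts}).$$
There are at most $n^{0.02}$ parts. Comparison with the one-part partition shows that at most $n^{1.92}$ edges of $R$ join different parts.

Each part therefore contains a vertex with at most $n^{0.94}$ such edges. Since $G$ is simple, each part has at least $d-n^{0.94}\ge d/2$ vertices. So the number $N$ of parts satisfies
$$N\le 2n/d=O((\log n)^{1/5}).$$

Put $h=d/N=n^{1-o(1)}$. Neither moving one vertex nor splitting one part improves the partition. This gives two properties.

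- **(P1)** Every vertex has at least $h$ neighbours via $R$ in its own part.
- **(P2)** Every division of a part into two sets of size at least $n^{0.98}$ is crossed by at least $n^{1.9}$ edges of $R$.

### Step 2. The contraction

Put $b=\lfloor h/(20N)\rfloor$, and start with $W=\{r\}$. A *link* between parts $X$ and $Y$ is a set of $k$ edges of $G$ between $X\setminus W$ and $Y\setminus W$ with maximum degree at most $b$.

While some unmarked pair of parts $X,Y$ has no link, do the following.

1. Choose a maximal set of edges between $X\setminus W$ and $Y\setminus W$ with maximum degree at most $b$. It has fewer than $k$ edges.
2. Add its vertices of degree $b$ to $W$. There are at most $2k/b$ of them.
3. Mark the pair $X,Y$.

By maximality, all remaining edges between $X\setminus W$ and $Y\setminus W$ belong to the chosen set. Thus they have maximum degree at most $b$.

When the process ends,
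$$|W|\le1+N^2k/b=O(N^4)=O((\log n)^{4/5}).$$
Fix a link for every unmarked pair.

The unmarked pairs form a graph on the parts. For each component of this graph, call the union of its sets $X\setminus W$ a *block*. Let $H$ be obtained from $G$ by identifying each block to one vertex and deleting loops.

The graph $H$ is $k$-edge-connected and has $O((\log n)^{4/5})$ vertices. By Theorem 1(c), it has $k-n^{o(1)}\ge t$ edge-independent spanning trees at $r$. Fix $t$ of them, $T'_1,\dots,T'_t$. An edge of $H$ lies in at most two of these trees, since two trees cannot direct it towards $r$ in the same way.

Call an edge of $G$ *special* if it belongs to $H$ or to a link. Call it *free* if it is neither special nor in $R$. A vertex outside $W$ meets at most
$$Nb+|W|\le h/15\le\varepsilon k$$
special edges. It therefore meets at least $t$ free edges, all inside its block.

### Step 3. Attachment points

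There are sets $D_1,\dots,D_t\subseteq V\setminus W$ with these two properties:

- every vertex lies in at most $2\log^2n$ of the sets;
- every $v\notin W$ has distinct neighbours $f_1(v),\dots,f_t(v)$ via free edges, with $f_i(v)\in D_i$.

To see this, put each vertex outside $W$ into each $D_i$ independently with probability $(\log^2n)/t$. The first property holds with probability $1-o(1)$ by Chernoff's bound.

For the second, fix $v$ and $t$ of its neighbours via free edges. Their memberships in the sets $D_i$ form a binomial random bipartite graph with $t$ vertices on each side and expected degree $\log^2n$. By the usual union bound over Hall's condition, this graph has a perfect matching with probability $1-o(1/n)$. Take a union bound over $v$.

### Step 4. Edge-disjoint subtrees inside the blocks

For each $i\le t$, choose one edge from every link, using different edges for different $i$. Call the resulting set $L_i$. The *$i$-terminals* are the vertices outside $W$ that lie in $D_i$ or meet an edge of $L_i\cup T'_i$.

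A vertex is an $i$-terminal for at most $2h/15+2\log^2n\le h/7$ indices $i$. The total number of terminals, summed over $i$, is at most
$$2n\log^2n+2t\,(N^2+|V(H)|)=n^{1+o(1)}.$$

For each $i$ and each part $X$, list the $i$-terminals in $X$ and request a path between each consecutive pair. There are at most $n^{1+o(1)}$ requests, and each vertex is an end of at most $2h/7$ of them.

**Claim.** *All requests can be met by pairwise edge-disjoint paths, each using only $R$-edges inside the relevant set $X\setminus W$.*

*Proof.* Choose the paths greedily, each of length at most $9n/h=n^{o(1)}$. Call a vertex *busy* once it has been an interior vertex of at least $h/10$ paths. We never use a busy vertex as an interior vertex again.

At every stage, at most $n^{1+o(1)}$ edges have been used, so at most $n^{o(1)}$ vertices are busy. Each vertex meets at most
$$2h/7+2(h/10+1)\le h/2$$
used edges.

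Consider the next request, in a part $X$. From the graph of $R$-edges in $X$, delete the used edges, the vertices of $W$, and all busy vertices other than the two requested ends. By (P1), the remaining graph has minimum degree at least $h/3$.

Suppose it were disconnected. Each component has at least $h/3\ge n^{0.98}$ vertices. The cut between one component and the rest of $X$ would contain only used edges and edges at deleted vertices. It would thus have at most $n^{1+o(1)}$ edges of $R$, contradicting (P2).

So the remaining graph is connected. Along a shortest path, every third vertex has a neighbourhood disjoint from those of the others so chosen. Hence the diameter is at most $9n/h$, and the request can be met. ∎

For each block $B$, the paths for index $i$ in $B$ and the edges of $L_i$ in $B$ form a connected graph on a vertex set containing all $i$-terminals of $B$. (It may be a single terminal.) Let $S_{i,B}$ be a spanning tree of this graph. The trees $S_{i,B}$ are pairwise edge-disjoint, and they contain no free edges and no edges of $H$.

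### Step 5. The spanning trees

Let $T_i$ consist of

- the edges of $T'_i$;
- the trees $S_{i,B}$, for all blocks $B$;
- the edge $vf_i(v)$, for every block $B$ and every $v\in B\setminus V(S_{i,B})$.

An edge of the third kind attaches $v$ as a leaf, since $f_i(v)\in D_i\cap B\subseteq V(S_{i,B})$. Thus $T_i$ induces a tree on every block, and contracting the blocks gives $T'_i$. So $T_i$ is a spanning tree of $G$.

Fix a vertex $v$ and consider its $t$ paths to $r$. They share no edge of $H$, because the trees $T'_i$ are edge-independent. Each edge of $S_{i,B}$ belongs only to $T_i$. A free edge can occur on the path in $T_i$ only as its first edge $vf_i(v)$, and these edges are distinct for different $i$. Hence $T_1,\dots,T_t$ are edge-independent. ∎

## 4. Polylogarithmic connectivity: proof of Theorem 3

We pack almost $k/3$ edge-disjoint, connected, spanning subgraphs with all degrees even. Each is a tree plus a parity correction, as in the Christofides–Serdyukov algorithm and Wolsey's analysis of it.

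For a vertex set $U$ of even size, a *$U$-join* is an edge set whose odd-degree vertices are exactly those of $U$. We use three known facts about an $n$-vertex graph in which every cut has at least $\ell>0$ edges.

- **Sampling** (Karger [11]). Let $0<\delta<1$, and keep each edge independently with probability $p\ge9\delta^{-2}(\log n)/\ell$. With probability $1-O(1/n)$, every cut retains between $(1-\delta)p$ and $(1+\delta)p$ times its number of edges.
- **Cut counting** (see [11]). There are $O(n^4)$ cuts with at most $2\ell$ edges.
- **Fractional joins** (Edmonds and Johnson [6]). For every $U$ of even size, there is a random $U$-join containing each edge with probability at most $1/\ell$.

Fix $0<\delta<1/10$. We may assume that $n$ is large in terms of $\delta$, because Theorem 1(c) covers bounded $n$ once $C$ is large enough. Put
$$L=9\delta^{-2}\log n,\qquad q=\lceil60\delta^{-2}L\log n\rceil.$$

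**Lemma 9.** *Suppose every cut of an $n$-vertex graph $H$ has at least $\ell\ge4qL$ edges. Let $U_1,\dots,U_q$ be vertex sets of even size. Then there are pairwise edge-disjoint $U_j$-joins, $1\le j\le q$, whose deletion leaves at least $\ell-(1+5\delta)q$ edges in every cut.*

*Proof.* Independently assign each edge to at most one of $H_1,\dots,H_q$, choosing each with probability $L/\ell$. An edge stays unassigned with probability at least $3/4$. Since $q=O(\log^2n)$, the sampling theorem lets us fix an assignment such that, for every cut $K$ and every $j$,
$$(1-\delta)L|K|/\ell\le|K\cap H_j|\le(1+\delta)L|K|/\ell,$$
and at least half of $K$ is unassigned.

Every cut of $H_j$ has at least $(1-\delta)L$ edges. Independently for each $j$, choose a random $U_j$-join $J_j\subseteq H_j$ containing each edge with probability at most $1/((1-\delta)L)$.

A cut with more than $2\ell$ edges retains at least $\ell$ unassigned edges. Now let $|K|\le2\ell$. The variables $|J_j\cap K|$ are independent and lie in $[0,4L]$. The expectation of their sum is at most
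$$m=(1+3\delta)q|K|/\ell,$$
and $m\ge q$. By Chernoff's bound, the sum exceeds $(1+\delta)m$ with probability at most
$$\exp\!\left(-\delta^2m/(12L)\right)\le n^{-5}.$$
By cut counting, some choice of joins avoids this event for all such cuts. Each of them then retains at least
$$|K|\bigl(1-(1+5\delta)q/\ell\bigr)\ge\ell-(1+5\delta)q$$
edges. ∎

By the sampling theorem, split $G$ into edge-disjoint spanning subgraphs $G_1$ and $G_2$ with edge-connectivities at least $2(1-\delta)k/3$ and $(1-\delta)k/3$, respectively. Let $t$ be the largest multiple of $q$ not exceeding $(1-7\delta)k/3$.

By [13], $G_1$ contains $t$ edge-disjoint spanning trees $S_1,\dots,S_t$. Let $U_i$ be the set of odd-degree vertices of $S_i$.

Apply Lemma 9 repeatedly in $G_2$, deleting $q$ joins each time, to obtain edge-disjoint $U_i$-joins $J_1,\dots,J_t$. The lemma remains applicable, because the edge-connectivity never falls below
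$$(1-\delta)k/3-(1+5\delta)t\ \ge\ \delta k/3\ \ge\ 4qL.$$
The last inequality holds for $k\ge C\log^3n$ with $C$ large.

Each $S_i\cup J_i$ is connected and has even degrees, so it is 2-edge-connected. By the case $k=2$ of the conjecture [10], it has two edge-independent spanning trees at $r$. The graphs $S_i\cup J_i$ are edge-disjoint, so
$$\tau(G,r)\ge2t\ge(2/3-6\delta)k.$$
Take $\delta\le\varepsilon/6$. ∎

## 5. The Vertex Conjecture implies the Edge Conjecture

We replace each vertex by a clique, in the spirit of [12]. The difficulty is that one tree may leave a clique along several edges, and then it does not project to a tree. We prevent this by raising the connectivity, so that additional trees occupy all surplus exits.

*Proof of Theorem 4.* Let $G$ be $k$-edge-connected with root $r$. Construct a simple graph $G^*$ as follows.

1. For each vertex $v$, take a clique $C_v$ of *ports* $(v,e)$, one for each edge $e$ at $v$. For each edge $e=vw$, join $(v,e)$ to $(w,e)$, and call this edge the *copy* of $e$.
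2. Add *terminals* $t_1,\dots,t_k$, each adjacent to all of $C_r$.
3. For each $v\ne r$, add a set $\Theta_v$ of $\deg(v)-k$ further terminals, each adjacent to every port outside $C_v$.
4. Let $\Theta$ be the set of all terminals, and put $K=|\Theta|$. Make $\Theta$ a clique. Add a second clique $\Theta'=\{t':t\in\Theta\}$, the matching edges $tt'$, and a root $\rho$ adjacent to all of $\Theta'$.

**The graph $G^*$ is $K$-connected.** We first show that every port $p$ has $K$ paths to the $K$ terminals that are disjoint except at $p$. A port in $C_r$ is adjacent to all terminals, so let $p\in C_v$ with $v\ne r$.

Take $k$ edge-disjoint $v$–$r$ paths in $G$. Using the ports of their edges, lift them to paths from $p$ to $t_1,\dots,t_k$. Exactly $\deg(v)-k$ edges at $v$ remain unused. Each such edge $e=vw$ gives a path from $p$ through $(v,e)$ and $(w,e)$ to its own terminal in $\Theta_v$. All other terminals are adjacent to $p$. These are the required paths.

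Now delete fewer than $K$ vertices. Every surviving port still reaches a terminal. Some matching edge $tt'$ survives, so the surviving vertices of $\Theta\cup\Theta'\cup\{\rho\}$ induce a connected graph. Hence $G^*$ is $K$-connected.

**Projecting the trees.** By the Vertex Conjecture, $G^*$ has $K$ vertex-independent spanning trees at $\rho$. Direct them towards $\rho$. Independence implies:

$(\ast)$ *An arc whose head is not $\rho$ lies in at most one tree.*

Every tree contains at least one of the $K$ arcs $tt'$. By $(\ast)$, it contains exactly one. Let $T_t$ be the tree containing $tt'$.

The path from a port in $T_t$ contains $t$. By independence, it contains no other terminal. So it uses only ports until it reaches $t$.

Fix $v\ne r$. None of the $\deg(v)$ terminals in $\{t_1,\dots,t_k\}\cup\Theta_v$ is adjacent to $C_v$. Each corresponding tree must therefore leave $C_v$ along the copy of an edge. There are exactly $\deg(v)$ such outgoing arcs. By $(\ast)$, each of these trees contains exactly one of them. Let $e_i(v)$ be the edge of $G$ that corresponds to this arc in $T_{t_i}$.

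Choose a port $p\in C_v$. Its path in $T_{t_i}$ reaches $C_r$. Before doing so, it leaves each clique $C_w$ that it visits along the copy of $e_i(w)$. Hence following the edges $e_i(\cdot)$ from $v$ leads to $r$, and $\{e_i(v):v\ne r\}$ is a spanning tree of $G$.

The copies of the edges on the $v$–$r$ path of this tree all lie on the path from $p$ in $T_{t_i}$. The paths from $p$ are edge-disjoint for different $i$. Therefore the $k$ trees of $G$ are edge-independent. ∎
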